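\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Majorana Representations of $A_n$ for $n\geq 8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Franchi, Ivanov, and Mainardis proved that $A_{12}$ has a unique Majorana representation on its involutions of types $2^2$ and $2^6$. They conjectured a description of the representations of $A_n$, $8\leq n\leq 12$, on the bitranspositions alone. We classify all Majorana representations of these groups and prove the conjecture. For each $n$ there is exactly one algebra, and it is a subalgebra of the Griess algebra. Its dimension is $476$, $1092$, $2304$, $3960$, $3960$ for $n=8,\ldots,12$, respectively. Once the bitranspositions are known to be Majorana involutions, the usual axioms identifying third axes and odd axes are not needed.
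\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a commutative real algebra and, for $a\in V$, let $E_\lambda(a)$ be the $\lambda$-eigenspace of the multiplication by $a$. An idempotent $a$ is an {\it axis} if $V$ is the sum of the $E_\lambda(a)$ for $\lambda\in\{1,0,\frac14,\frac1{32}\}$, and these eigenspaces multiply according to the {\it Ising fusion law}
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
 &1&0&\frac14&\frac1{32}\\ \hline
1&1&\emptyset&\frac14&\frac1{32}\\
0&\emptyset&0&\frac14&\frac1{32}\\
\frac14&\frac14&\frac14&1,0&\frac1{32}\\
\frac1{32}&\frac1{32}&\frac1{32}&\frac1{32}&1,0,\frac14
\end{array}
$$
The axis is {\it primitive} if $E_1(a)=\R a$. The {\it Miyamoto involution} $\tau_a$ is the automorphism of $V$ that negates $E_{1/32}(a)$ and fixes the other eigenspaces. The fixed subalgebra of $\tau_a$ has an automorphism $\sigma_a$ that negates $E_{1/4}(a)$ and fixes $E_1(a)\oplus E_0(a)$. A {\it Majorana algebra}~\cite{Iva} is an algebra with a positive definite inner product such that $(xy,z)=(x,yz)$ and $(xx,yy)\geq(xy,xy)$, which is generated by primitive axes of length $1$.

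Given two such axes $a_0,a_1$, set $\rho=\tau_{a_0}\tau_{a_1}$ and index their images under $\langle\tau_{a_0},\tau_{a_1}\rangle$ so that $\tau_{a_i}$ maps $a_j$ to $a_{2i-j}$.

\medskip
\noindent{\bf Norton-Sakuma Theorem}~\cite{N96,Sak,IPSS}. {\it If $a_0\neq a_1$, the subalgebra they generate has one of the types $NX$ in Table~\ref{NS}, where $N$ is the number of distinct $a_i$'s.}
\medskip

\begin{table}[ht]
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|l|c|}
\hline
\mbox{Type}&a_0a_1&2^8(a_0,a_1)\\ \hline
2A&\frac18(a_0+a_1-a_\rho)&32\\
2B&0&0\\
3A&\frac1{32}(2a_0+2a_1+a_{-1})-\kappa u_\rho&13\\
3C&\frac1{64}(a_0+a_1-a_{-1})&4\\
4A&\frac1{64}(3a_0+3a_1+a_{-1}+a_2-3v_\rho)&8\\
4B&\frac1{64}(a_0+a_1-a_{-1}-a_2+a_{\rho^2})&4\\
5A&\frac1{128}(3a_0+3a_1-a_{-1}-a_2-a_{-2})+w_\rho&6\\
6A&\frac1{64}(a_0+a_1-a_{-1}-a_2-a_{-2}-a_3+a_{\rho^3})+\frac\kappa3u_{\rho^2}&5\\ \hline
\end{array}
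$$
\caption{The Norton-Sakuma algebras, with $\kappa=135/2^{11}$}\label{NS}
\end{table}

We shall use the following further information on these algebras.
\begin{itemize}
\item[-] In type $2A$ the vectors $a_0,a_1,a_\rho$ play symmetric roles and $a_\rho=\sigma_{a_0}(a_1)=\sigma_{a_1}(a_0)$. We call $a_\rho$ the {\it third axis}, although a priori it need not be an axis of the whole of $V$.
\item[-] In type $3A$ the {\it $3$-axis} $u_\rho=u_{\rho^{-1}}$ satisfies $(a_0,u_\rho)=\frac14$, $(u_\rho,u_\rho)=\frac85$, and $a_0u_\rho=\frac19(2a_0-a_1-a_{-1})+\frac5{32}u_\rho$.
\item[-] The pairs $a_i,a_{i+2}$ have type $2B$ in type $4A$. In type $4B$ they have type $2A$, with third axis $a_{\rho^2}$.
\item[-] In type $5A$ the {\it $5$-axis} satisfies $w_\rho=w_{\rho^{-1}}=-w_{\rho^2}$.
\item[-] In type $6A$ the pairs $a_i,a_{i+2}$ have type $3A$, with $3$-axis $u_{\rho^2}$, and the pairs $a_i,a_{i+3}$ have type $2A$, with third axis $a_{\rho^3}$.
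\end{itemize}

Let $G$ be a group acting by isometric automorphisms on a Majorana algebra $V$, let $\T$ be a normal generating set of involutions of $G$, and let $a_t$ ($t\in\T$) be distinct primitive axes of length $1$. We call $(G,\T,V)$ a {\it weak Majorana representation} if
\begin{enumerate}
\item[M1] the $a_t$ generate $V$,
\item[M2] $a_t^g=a_{t^g}$ for all $t\in\T$ and $g\in G$,
\item[M3] $t$ acts on $V$ as $\tau_{a_t}$.
\end{enumerate}
It is a {\it Majorana representation}, in the sense of~\cite{FIM}, if moreover
\begin{enumerate}
\item[M4] the pair $a_r,a_s$ has type $2A$ exactly when $rs\in\T$, and then its third axis is $a_{rs}$,
\item[M5] in types $3A$, $4A$, $5A$ the vectors $u_\rho$, $v_\rho$, $w_\rho$ depend only on $\rho$.
\end{enumerate}
(A sixth axiom in~\cite{FIM} records the inclusions between Norton-Sakuma algebras listed above.) The {\it $2$-closure} $V^\circ$ is the linear span of the products $a_ra_s$.

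Let $\X_b$ be the set of bitranspositions of $A_n$ and, for $n=12$, let $\X_s$ be the set of involutions of type $2^6$. The Monster has a subgroup $(A_5\times A_{12}){:}2$, and the $2A$-involutions in the factor $A_{12}$ are the elements of $\X_b\cup\X_s$ (see~\cite{N98}). Their axes generate a subalgebra $\hat\V$ of the Griess algebra, on which $S_{12}$ acts. For $n\leq12$, let $\V_n$ be the subalgebra of $\hat\V$ generated by the axes of the bitranspositions of $A_n$.

The representations of $A_5$, $A_6$, and $A_7$ were studied in~\cite{IS,A67}, and the bound $n\leq12$ for Majorana representations of $A_n$ comes from~\cite{FIM2}. The main theorem of Franchi, Ivanov, and Mainardis~\cite{FIM} states that $\hat\V$ affords the only Majorana representation of $A_{12}$ with $\T=\X_b\cup\X_s$ (the $2A$, or {\it saturated}, case), and that $\dim\hat\V=3960$. They also determined the modules $\V_n^\circ$ and, by computer, $\dim\V_8$. Their closure argument relies on the axes of type $2^6$, and the case $\T=\X_b$ was left as~\cite[Conjecture 1]{FIM}. This case is listed as open in~\cite{FM}, and Gorshkov and Shpectorov~\cite[Section 7]{GS} note that even the dimensions of the larger algebras in the series are not firmly known. We prove the following.

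\begin{theorem}\label{main}
Let $n\geq8$ and let $(A_n,\T,V)$ be a weak Majorana representation with $\X_b\subseteq\T$. If $n=8$, assume $\T=\X_b$. Then $n\leq12$ and there is an isometric algebra isomorphism $V\to\V_n$ that sends each $a_t$, $t\in\T$, to the axis of $t$ in the Griess algebra.
\end{theorem}

For $n\geq9$, $n\neq12$, the hypothesis on $\T$ holds automatically (Lemma~\ref{set}). In the next statement $S^\lambda$ denotes the real Specht module of the partition $\lambda$.

\begin{theorem}\label{structure}
Let $8\leq n\leq12$. To the involutions $\tau\in A_n$ of type $2^4$ one can attach vectors $\delta_\tau\in\V_n$ such that $\delta_\tau^g=\delta_{\tau^g}$ for all $g\in S_n$ and
$$\V_n=\V_n^\circ\oplus\langle\delta_\tau\mid\tau\rangle\cong\V_n^\circ\oplus S^{(4,4,n-8)}.$$
The dimensions are
$$
\begin{array}{|c|ccccc|}
\hline
n&8&9&10&11&12\\ \hline
\dim\V_n&476&1092&2304&3960&3960\\ \hline
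\end{array}
$$
and $\V_{11}=\V_{12}=\hat\V$.
\end{theorem}

\begin{cor}\label{all}
For $8\leq n\leq11$ the group $A_n$ has exactly one Majorana representation. The group $A_{12}$ has exactly two, with $\T=\X_b$ and $\T=\X_b\cup\X_s$, and both are afforded by $\hat\V$. All of them are based on an embedding in the Monster. In particular, \cite[Conjecture 1]{FIM} is true.
\end{cor}

Thus all these algebras satisfy Ivanov's Straight Flush Conjecture, which~\cite[Theorem 3]{FIM} establishes in the saturated case. We do not classify the weak representations with $n=12$ and $\T=\X_s$, nor those with $n=8$ in which $\T$ contains involutions of type $2^4$. Both cases are excluded by M4, and the second does occur~\cite[Theorem 1]{FM}. No machine computation is used beyond those in the quoted results.

\section{Strategy}\label{strategy}

From now on $n\geq8$ and $G=A_n$. Digits in cycle notation stand for arbitrary distinct points, and two permutations are {\it disjoint} if their supports are. We refer to~\cite{J} for the representation theory of $S_n$. Recall that $S^\lambda$ and $S^\mu$ have a common $A_n$-constituent only if $\mu$ is $\lambda$ or its conjugate. The second part of the next lemma is Seress's Lemma~\cite[Lemma 1.10]{IPSS}.

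\begin{lemma}\label{seress}
Let $a$ be an axis, not necessarily primitive, and let $x$ be any vector.
\begin{enumerate}
\item $a(x-x^{\tau_a})=\frac1{32}(x-x^{\tau_a})$.
\item If $ay\in\R a$, then $a(yx)=y(ax)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion is clear. For the second, subtract a multiple of $a$ from $y$ to get $ay=0$. By the fusion law, multiplication by $y$ then preserves every $E_\lambda(a)$.
\end{proof}

Apart from the Norton-Sakuma Theorem, the uniqueness proof for $\T=\X_b$ rests on two known results.

\begin{proposition}[Ivanov~\cite{A67}; see also~\cite{BI}]\label{A7}
Up to an isometric isomorphism matching the axes with the same labels, $A_7$ has a unique Majorana representation without subalgebras of type $3C$. The algebra $\V_7$ affording it has dimension $196$ and is spanned by the $a_t$ and the $3$-axes.
\end{proposition}

\begin{proposition}[Norton's relation~\cite{IS}]\label{norton}
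In the Majorana representation of $A_5$ of shape $(2A,3A,5A)$, let $f$ have order $5$ and let $w$ be the sum of the six $5$-axes conjugate to $w_f$. For a suitable ordering $O_1,O_2$ of the two $\langle f\rangle$-orbits on the ten $3$-axes,
$$w_f\equiv\frac16w+\frac{45}{2^{12}}\Big(\sum_{u\in O_1}u-\sum_{u\in O_2}u\Big)$$
modulo the linear span of the $a_t$.
\end{proposition}

In Section~\ref{shape} we show that, for $\T=\X_b$, Axioms M4 and M5 follow from the others, so that Proposition~\ref{A7} applies to every set of seven points. We then filter the algebra by the subspaces
$$L_1=\langle a_t\mid t\in\X_b\rangle,\qquad L_{k+1}=L_k+L_1L_k,$$
and compute only leading terms. Modulo a small subspace, $L_2$ is spanned by vectors that behave like products of two $3\times3$ determinants (Section~\ref{two}). Modulo $L_2$, the space $L_3$ is spanned by vectors that behave like products of four $2\times2$ determinants (Section~\ref{three}). The resulting Pl\"ucker relations imply that $L_3$ is the whole algebra (Section~\ref{closure}).

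These three sections use no inner product. We can therefore apply them to the diagonal subalgebra of the direct product of two representations, and uniqueness follows without computing the structure constants (Section~\ref{inner}). Section~\ref{last} identifies the algebra and deals with the involutions of type $2^6$.

\section{The shape}\label{shape}

\begin{lemma}\label{set}
If $n\geq9$ and $(G,\T,V)$ is a weak Majorana representation, then $\T=\X_b$, or $n=12$ and $\T\subseteq\X_b\cup\X_s$.
\end{lemma}
\begin{proof}
By the Norton-Sakuma Theorem, a product of two elements of $\T$ has order at most $6$. Let $k\geq4$ be even. Two involutions of type $2^k$ can be chosen with product of order $2k+1$ if $n>2k$, and of order $k$ if $n=2k$. This leaves only $k=6$, $n=12$.
\end{proof}

Under Axioms M4 and M5 the shape below is known~\cite{FIM2,FIM}. Equation~(\ref{pas}) is Pasechnik's relation~\cite{A67}.

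\begin{proposition}\label{sh}
Every weak Majorana representation $(G,\X_b,V)$ satisfies M4 and M5, and the type of the pair $a_{(12)(34)},a_s$ is as follows.
$$
\begin{array}{|l|c|c|}
\hline
s&\mbox{cycle type of the product}&\mbox{type}\\ \hline
(13)(24),\ (12)(56)&2^2&2A\\
(56)(78)&2^4&2B\\
(15)(34)&3&3A\\
(15)(36)&3^2&3A\\
(13)(56),\ (15)(26)&2\cdot4&4B\\
(15)(23)&5&5A\\
(15)(67)&2^2\cdot3&6A\\ \hline
\end{array}
$$
Moreover, if $c,d$ are disjoint $3$-cycles and $t$ runs over the nine bitranspositions inverting both, then
\begin{equation}\label{pas}
45(u_c+u_d+u_{cd}+u_{cd^{-1}})=32\sum_ta_t.
\end{equation}
\end{proposition}
\begin{proof}
Write $\langle x,y\rangle=2^8(x,y)$. The type of $a_r,a_s$ is $NX$ with $N=|rs|$, which gives the last two rows. The subalgebras of the $6A$-algebra give the entries for $(12)(56)$ and $(15)(34)$. Hence both kinds of pairs with product of order $4$ have type $4B$, and this gives the entry for $(13)(24)$.

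{\it Third axes.} Let $r=(12)(34)$, $y=(13)(56)$, $s=r^y=(14)(23)$, and $t=(13)(24)$. Let $z$ be the vector $a_{\rho^2}$ of the $4B$-algebra generated by $a_r$ and $a_y$. The vector $b=\sigma_{a_t}(a_r)=a_r+a_t-8a_ra_t$ and $a_y$ are primitive axes of the fixed subalgebra of $t$, and $\langle b,b^y\rangle=\langle a_r,a_s\rangle=32$. Only type $4B$ has $\langle a_0,a_2\rangle=32$, so $\langle b,a_y\rangle=4$. On the other hand,
$$\langle b,a_y\rangle=4+32-8\langle a_ra_y,a_t\rangle=36-\tfrac18\langle a_r+a_y-a_{y^r}-a_s+z,a_t\rangle=36-\tfrac18\langle z,a_t\rangle.$$
Thus $(z,a_t)=1$ and, both vectors having length $1$, $z=a_t$. So $a_t$ is the third axis of $a_r,a_s$ and of $a_y,a_{y^r}$. These represent the two kinds of pairs with product in $\X_b$.

{\it Disjoint pairs.} Keep $r$ and $y$, and let $q=(56)(78)$ and $\theta=\langle a_r,a_q\rangle$. By Table~\ref{NS},
$$\langle a_r,a_qa_y\rangle=\tfrac18(\theta+4-4),\qquad\langle a_q,a_ra_y\rangle=\tfrac1{64}(\theta+32-32-\theta+\theta).$$
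These are equal, so $\theta=0$. The type is $2B$, and M4 holds.

{\it The $3$-axes of $3$-cycles.} Let $c=(123)$. For each pair of points $x,y$ outside $\supp c$, the axes of $\{p,q,r\}=\{(12)(xy),(13)(xy),(23)(xy)\}$ have a $3$-axis $u_c$, with
\begin{equation}\label{uc}
\kappa u_c=\tfrac1{32}(2a_p+2a_q+a_r)-a_pa_q.
\end{equation}
Two disjoint pairs give the two $3A$-subalgebras of a $6A$-algebra, hence the same $u_c$. The disjointness graph on the pairs of an $(n-3)$-set is connected for $n\geq8$. So $u_c$ depends only on $c$.

{\it Products of type $3^2$.} Let $\gamma\in\{13,4\}$ be the value of $\langle\ ,\ \rangle$ on such a pair and let $t=(14)(25)$. We evaluate $\kappa\langle a_t,u_c\rangle$ twice by~(\ref{uc}), using $\langle a_t,a_pa_q\rangle=\langle a_ta_p,a_q\rangle$. For $p=(12)(45)$ and $q=(13)(45)$ we have $a_ta_p=\frac18(a_t+a_p-a_{(15)(24)})$, and we get
$$\tfrac1{32}(64+12+6)-\tfrac18(6+13-6)=\tfrac{60}{64}.$$
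For $p=(23)(56)$ and $q=(13)(56)$ we have $a_ta_p=\frac1{64}(a_t+a_p-a_{(14)(36)}-a_{(26)(35)}+a_{(25)(36)})$, and we get
$$\tfrac1{32}(8+2\gamma+6)-\tfrac1{64}(\gamma+13-6-6+6)=\tfrac{3\gamma+21}{64}.$$
Thus $\gamma=13$ and the type is $3A$.

{\it Axiom M5.} The nine bitranspositions inverting $c$ and $d$ form an affine plane of order $3$. Each line $\ell$ has a $3$-axis $u_\ell$, and the four directions correspond to $c,d,cd,cd^{-1}$. For a triangle $p,q,r$, the number $(a_p,a_qa_r)=\frac5{32}\cdot\frac{13}{256}-\kappa(a_p,u_{qr})$ is symmetric in $p,q,r$. Some side of the triangle has direction $c$ or $d$. Its $3$-axis is also that of the parallel line through the opposite vertex. It follows that $(a_p,u_\ell)=\frac14$ for every point $p$ and every line $\ell$.

If $\ell=\{p,q,q'\}$ and $m=\{p,r,r'\}$ are distinct lines, then
$$u_\ell-\tfrac{10}{27}a_p+\tfrac{32}{27}(a_q+a_{q'})\in E_0(a_p),\qquad u_m-\tfrac8{45}a_p-\tfrac{32}{45}(a_r+a_{r'})\in E_{1/4}(a_p).$$
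Their orthogonality gives $(u_\ell,u_m)=0$. Hence, for any four lines $\ell_i$ with distinct directions, $45\sum u_{\ell_i}-32\sum a_t$ has squared length $12960-25920+12960=0$. This proves~(\ref{pas}) and shows that $u_\ell$ depends only on the direction of $\ell$. Finally, a $5$-cycle is inverted by just five bitranspositions, which lie in a single dihedral group. So M5 holds.
\end{proof}

\section{The $2$-closure}\label{two}

Let $B$ be a commutative real algebra on which $G$ acts by automorphisms, generated by axes $a_t$ ($t\in\X_b$) that satisfy M2 and M3. We assume neither primitivity nor the existence of an inner product. For a set $S$ of points, let $B(S)$ be the subalgebra generated by the $a_t$ with $\supp t\subseteq S$. We call $B$ {\it admissible} if
\begin{enumerate}
\item[A1] $a_ra_t=0$ whenever $r$ and $t$ are disjoint,
\item[A2] for $|S|=7$, the algebra $B(S)$ is isomorphic to $\V_7$, by a map respecting the labels of the axes.
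\end{enumerate}
By Propositions~\ref{A7} and~\ref{sh}, every weak Majorana representation with $\T=\X_b$ is admissible.

In Sections~\ref{two}--\ref{closure} we fix an admissible algebra $B$. The products $a_ra_s$ are those given by Proposition~\ref{sh}, the vectors $u_\rho$ and $w_\rho$ are well defined, and $B(S)\subseteq L_2$ for $|S|=7$. Set
$$R_0=L_1+\langle u_c\mid c\mbox{ a $3$-cycle}\rangle,\qquad R=R_0+\langle w_f\mid f\mbox{ a $5$-cycle}\rangle.$$
Then $a_ra_s\in R_0$ if $|rs|$ is even, and $a_ra_s\in R$ unless $rs$ has type $3^2$. By Proposition~\ref{norton}, to each $5$-set $F$ corresponds a vector $w_F$, defined up to sign, such that
\begin{equation}\label{wF}
w_f\equiv\pm\tfrac16w_F\pmod{R_0}\qquad\mbox{whenever }\supp f=F.
\end{equation}
An element of $G$ inducing an odd permutation on $F$ negates $w_F$, since it interchanges the two classes of $5$-cycles on $F$.

The space $L_2/R$ is spanned by the {\it symbols}
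$$[ijk|lmp]:=a_{(ij)(lm)}a_{(jk)(mp)}+R=-\kappa u_{(ijk)(lmp)}+R.$$
By~(\ref{pas}), a symbol is alternating in each triple and symmetric in the two triples. So, for any bitransposition $r$ made of a transposition from each triple, the symbol is represented by $\pm a_ra_s$ for a suitable $s$.

\begin{lemma}\label{pl3}
We have
\begin{equation}\label{P3}
[123|456]=[423|156]+[523|416]+[623|451].
\end{equation}
The $G$-module $L_2/R$ is a quotient of the module induced from $S^{(2,2,2)}\otimes1$, from $S_6\times S_{n-6}$ to $S_n$.
\end{lemma}
\begin{proof}
The formal symbols on six points, subject only to the above symmetries, span a $10$-dimensional $S_6$-module $E\cong S^{(2,2,2)}\oplus S^{(2,1^4)}$. The summands are irreducible and non-isomorphic for $A_6$. Let $K$ be the kernel of $E\to L_2/R$.

Let $H\cong A_5$ be a transitive subgroup of $A_6$ and let $f\in H$ have order $5$. The ten subgroups of order $3$ of $H$ have type $3^2$ and lie in distinct Sylow $3$-subgroups of $A_6$. So their symbols form a basis of $E$, permuted by $H$. As an $A_6$-module $S^{(2,1^4)}$ is isomorphic to $S^{(5,1)}$, which has no nonzero $H$-fixed vector. Hence the sum of the ten symbols lies in $S^{(2,2,2)}$, where it spans the one-dimensional fixed space of $f$.

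Proposition~\ref{norton}, applied to $H$, gives an $f$-fixed vector of $K$ that is not a multiple of this sum. Thus $K\not\leq S^{(2,2,2)}$, and so $S^{(2,1^4)}\leq K$. Both claims follow, because the antisymmetriser of $\{1,4,5,6\}$ annihilates $S^{(2,2,2)}$.
\end{proof}

\section{The module $L_3/L_2$}\label{three}

For $t=(12)(34)$ set
\begin{align*}
y_1&=a_{(13)(56)}+a_{(24)(56)}+\tfrac18(a_{(14)(23)}-a_{(13)(24)}),\\
y_2&=a_{(15)(26)}+a_{(16)(25)}+\tfrac18(a_{(34)(56)}-a_{(12)(56)}),\\
y_3&=3a_{(15)(67)}+3a_{(25)(67)}+a_{(15)(34)}+a_{(25)(34)}+\tfrac38(a_{(12)(67)}-a_{(34)(67)}).
\end{align*}
Table~\ref{NS} gives $a_ty_1=a_ty_2=\frac1{32}a_t$ and $a_ty_3=\frac7{32}a_t$. By Lemma~\ref{seress},
\begin{equation}\label{comm}
a_t(yx)=y(a_tx)\quad\mbox{for all }x\in B,
\end{equation}
whenever $y$ is one of the $y_i$, or $y=a_r$ with $r$ disjoint from $t$.

\begin{lemma}\label{LR}
$L_1R\subseteq L_2$.
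\end{lemma}
\begin{proof}
Axiom A2 covers $a_tu_c$, and also $a_tw_f$ when the supports of $t$ and $f$ share at least two points. Otherwise $w_f\in a_ra_s+L_1$, where $r,s$ invert $f$ and $r$ is disjoint from $t$. A transposition of $t$ is disjoint from $s$, so $|ts|$ is even. Therefore $a_t(a_ra_s)=a_r(a_ta_s)\in L_1R_0\subseteq L_2$.
\end{proof}

So multiplication by $y\in L_1$ induces linear maps
$$L_2/R\to L_3/L_2\to L_4/L_3,$$
both denoted by $\bar y$. By Lemma~\ref{seress}(1), $\bar a_tz=\bar a_tz^t$. We shall write $I,J$ for ordered triples, and $P,Q,p,q$ for ordered pairs or the corresponding transpositions.

\begin{lemma}\label{van0}
We have $\bar a_t[I|J]=0$, unless each transposition of $t$ has exactly one point in $I\cup J$.
\end{lemma}
\begin{proof}
If $\supp t$ has at least three points in $I\cup J$, use A2. So assume $t=(ij)(xy)$ with $x,y\notin I\cup J$. If $i,j$ lie in the same triple, then $t$ negates the symbol, and the claim follows. Otherwise the symbol is represented by $\pm a_ra_s$ with $r$ disjoint from $t$. As $|ts|$ is even, $a_t(a_ra_s)=a_r(a_ta_s)\in L_2$.
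\end{proof}

For four disjoint ordered pairs $ii',jj',p,q$, define
$$\delta(ii',jj',p,q):=\bar a_{(ii')(jj')}[ip|jq].$$
Up to a scalar, these are the leading terms of the vectors $\delta$ found in~\cite[Section 4]{IPSS} for $S_4$, and used in~\cite[Section 5]{FIM}. Clearly $\delta$ is alternating in $p$ and in $q$. Applying~(\ref{comm}) with $y=a_{(56)(78)}$ and $x=a_{(15)(37)}$, we get
\begin{equation}\label{swap}
\delta(P,Q,p,q)=\delta(p,q,P,Q).
\end{equation}
So $\delta$ is alternating in each of the four pairs.

\begin{lemma}\label{van}
We have $\bar a_t[I|J]=0$, unless $t=(ii')(jj')$ with $i\in I$, $j\in J$, and $i',j'\notin I\cup J$.
\end{lemma}
\begin{proof}
By Lemma~\ref{van0} it is enough to show that
$$\varepsilon(ii',jj'):=\bar a_{(ii')(jj')}[ijk|xyz]$$
vanishes, where all eight points are distinct and $k,x,y,z$ are fixed. By~(\ref{P3}),
\begin{equation}\label{eps}
\varepsilon(P,Q)=-\delta(P,Q,kx,yz)-\delta(P,Q,ky,zx)-\delta(P,Q,kz,xy).
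\end{equation}
Hence $\varepsilon$ is alternating in $P$ and in $Q$.

Apply~(\ref{comm}) to $y_2$ and $a_{(17)(38)}$. We have $y_2a_{(17)(38)}\in R$, while $a_ta_{(17)(38)}$ represents $[127|348]$. So $\bar y_2[127|348]=0$, which by Lemma~\ref{van0} reads $\varepsilon(15,26)+\varepsilon(16,25)=0$.

Thus $\varepsilon(ii',jj')$ changes sign under each of $i\leftrightarrow i'$, $j\leftrightarrow j'$, $i'\leftrightarrow j'$, and so is alternating in all four points. In particular $\varepsilon(Q,P)=\varepsilon(P,Q)$. But $\varepsilon(Q,P)=-\varepsilon(P,Q)$ by the definition. Hence $\varepsilon=0$.
\end{proof}

\begin{proposition}\label{gamma}
The space $L_3/L_2$ is spanned by the vectors $\delta(P,Q,p,q)$. They are alternating in each pair, symmetric in the four pairs, and satisfy
\begin{equation}\label{P2}
\delta(P,Q,12,34)+\delta(P,Q,13,42)+\delta(P,Q,14,23)=0.
\end{equation}
Consequently the $G$-module $L_3/L_2$ is a quotient of the module induced from $S^{(4,4)}\otimes1$, from $S_8\times S_{n-8}$ to $S_n$.
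\end{proposition}
\begin{proof}
The spanning property is Lemma~\ref{van}, and~(\ref{P2}) is~(\ref{eps}).

Let $\varphi(p,q)$ be alternating in $p$ and in $q$, and suppose that
$$\varphi(kx,yz)+\varphi(ky,zx)+\varphi(kz,xy)=0$$
for all orderings of $\{1,2,3,4\}$. Adding the identities for $kxyz=1234,2143$ and subtracting those for $kxyz=3412,4321$, we obtain $\varphi(12,34)=\varphi(34,12)$. So any such $\varphi$ is symmetric. In particular, $\delta$ is symmetric in its last two arguments.

Now apply~(\ref{comm}) to $y_3$ and $a_{(18)(36)}$. Modulo $R$,
$$y_3a_{(18)(36)}=3[518|763]+[518|436]+\tfrac38[218|763],\qquad a_ta_{(18)(36)}=[128|346].$$
By Lemma~\ref{van} we get
$$\delta(12,34,58,67)=\delta(15,67,28,34)+\delta(25,67,81,34).$$
Put $\varphi(p,P)=\delta(P,34,p,67)$. By~(\ref{swap}), the last equation becomes
$$\varphi(58,12)+\varphi(51,28)+\varphi(52,81)=0.$$
So $\delta$ is also symmetric in its first and third arguments. Together with~(\ref{swap}), these symmetries generate all permutations of the four arguments.

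On a fixed set of eight points, the relations just proved are the Garnir presentation of $S^{(4,4)}$, with the four pairs as columns.
\end{proof}

For a set $M$ of four disjoint pairs we write $\delta(M)$ for the corresponding vector, which is defined up to sign.

\section{Closure}\label{closure}

\begin{proposition}\label{L4}
$L_1L_3\subseteq L_3$.
\end{proposition}
\begin{proof}
We show that $\bar a_t\delta(M)=0$ for all $t$ and $M$, using Lemma~\ref{van} throughout. Let $S$ be the union of the pairs in $M$, and let $m$ be the number of these pairs that meet $\supp t$. Call $(t,M)$ {\it exceptional} if $S\cap\supp t$ consists of two points, lying in different pairs of $M$ and in different transpositions of $t$.

{\it Case 1: $m\leq2$ and $(t,M)$ is not exceptional.} Write $M=\{ii',jj',p,q\}$ with $r=(ii')(jj')$ disjoint from $t$. Then $\bar a_t[ip|jq]=0$, so $\bar a_t\bar a_r[ip|jq]=\bar a_r\bar a_t[ip|jq]=0$.

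In the remaining cases we take $t=(12)(34)$.

{\it Case 2: $(t,M)$ is exceptional.} We may assume $M=\{15,67,38,q\}$, with $2,4\notin S$. For $z=[138|6q]$ we have $\bar a_tz=0$, whence $\bar a_t\bar y_3z=0$ by~(\ref{comm}). Also
$$\bar y_3z=3\delta(15,67,38,q)+\tfrac38\big(\delta(12,67,38,q)-\delta(34,67,81,q)\big).$$
The last two terms are annihilated by $\bar a_t$, by Case 1. Hence so is the first.

{\it Case 3: $m\geq3$, and some pair of $M$ is contained in $\supp t$ but is not a transposition of $t$.} We may assume $M=\{13,56,27,48\}$. For $z=[127|548]$ we have $\bar a_tz=0$ and $\bar y_1z=\delta(13,56,27,48)$. The claim follows from~(\ref{comm}).

{\it Case 4: $m\geq3$ and there is no such pair.} Then some transposition of $t$ has its points in two different pairs of $M$, and their partners lie outside $\supp t$. So we may assume $M=\{15,26,p,q\}$. For $z=[1p|2q]$ we have $\bar a_tz=0$ and
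$$\bar y_2z=\delta(15,26,p,q)+\delta(16,25,p,q)=2\delta(15,26,p,q)-\delta(12,56,p,q),$$
by~(\ref{P2}). So~(\ref{comm}) gives $2\bar a_t\delta(15,26,p,q)=\bar a_t\delta(12,56,p,q)$. Only $m-1$ of the pairs on the right meet $\supp t$, and we conclude by induction on $m$.
\end{proof}

Set $L=L_3$. This subspace is invariant under $G$ and under multiplication by each $a_t$, so it contains the $a_t$-eigencomponents of its elements. For the rest of this section assume that
\begin{equation}\label{prim}
L\cap E_1(a_t)=\R a_t\quad\mbox{for every }t\in\X_b.
\end{equation}
For $z\in L$, let $\mu_z\colon L\to B/L$ be the map $y\mapsto zy+L$, and let $N=\{z\in L\mid\mu_z=0\}$. Then $N$ is a $G$-submodule containing $L_1$. The next lemma is a form of the resurrection principle~\cite[Lemma 1.8]{IPSS}.

\begin{lemma}\label{res}
Let $z\in N+a_tN$. Then $\mu_z$ vanishes on the vectors fixed by $t$, that is, $\mu_z(y^t)=-\mu_z(y)$ for all $y\in L$. If $z\in N+a_tN$ for all three involutions $t$ of a four-group, then $z\in N$.
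\end{lemma}
\begin{proof}
We may assume $z=a_tx$ with $x\in N$ and, by Lemma~\ref{seress}(1), $x^t=x$. Write $\sigma=\sigma_{a_t}$. By~(\ref{prim}), $z\in\frac18(x-\sigma x)+\R a_t$. If $y\in L$ is fixed by $t$, then $(\sigma x)y=\sigma(x\,\sigma y)\in L$, because $\sigma$ preserves the fixed space of $t$ in $L$. Hence $zy\in L$. For the last assertion, the product of the three involutions is $1$, so $\mu_z=-\mu_z$.
\end{proof}

\begin{proposition}\label{closed}
If $B$ is admissible and satisfies~(\ref{prim}), then $B=L_3$.
\end{proposition}
\begin{proof}
As $L$ contains the generators of $B$, it is enough to prove that $N=L$.

{\it Step 1: $R_0\subseteq N$.} Let $c$ be a $3$-cycle. We first check that $\mu_{u_c}(R)=0$. The map vanishes on $L_1$ and, by A2, on every $u_{c'}$ and on every $w_f$ with $f$ not disjoint from $c$. If $f$ is disjoint from $c$, a bitransposition $t$ inverting $f$ fixes $u_c$, and $w_f\in L_1+a_tL_1$. So $w_fu_c\in L$ by Lemma~\ref{res}.

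By~(\ref{uc}), $u_c\in L_1+a_tL_1$ for every bitransposition $t$ inverting $c$. These elements generate the group $(S_3\times S_{n-3})\cap G$. Let $\chi$ be its linear character given by the sign on the factor $S_3$. By Lemma~\ref{res}, $\mu_{u_c}$ vanishes on all isotypic components of $L$ for this group, except possibly that of $\chi$.

Inducing $\chi$ to $G$ gives $\Lambda^3\R^n=S^{(n-2,1^2)}\oplus S^{(n-3,1^3)}$. By Lemma~\ref{pl3}, Proposition~\ref{gamma}, and Young's rule, $L/R$ involves only partitions that are not hooks. So the $\chi$-component of $L$ lies in $R$, and $\mu_{u_c}=0$.

{\it Step 2: $R\subseteq N$.} Every bitransposition $t$ supported in a $5$-set $F$ inverts a $5$-cycle on $F$. By~(\ref{wF}) and Step 1, $w_F\in N+a_tN$ for all these $t$. Lemma~\ref{res} gives $w_F\in N$, and~(\ref{wF}) gives the claim.

{\it Step 3: $L_2\subseteq N$.} By Step 2, $\mu_z$ depends only on the class of $z$ modulo $R$. Fix six points $1,\ldots,6$ and a linear form on $B/L$. Composing it with the maps $\mu_{[I|J]}$ for the symbols on these points, we obtain elements $m_{I|J}$ of the dual space $L^*$ that satisfy~(\ref{P3}). We must show that they are zero.

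By Lemma~\ref{res}, $m_{I|J}$ is negated by the nine bitranspositions made of a transposition from $I$ and one from $J$. So it is an eigenvector for the group $3^2{:}2$ they generate, with respect to the nontrivial linear character $\chi$. Inducing $\chi$ to $A_6$ gives $\Lambda^3\R^6$. As an $A_6$-module, this is the sum of two copies of the absolutely irreducible module
$$Y=\Lambda^3\big(\R^6/\langle e_1+\cdots+e_6\rangle\big).$$
Hence all the $m_{I|J}$ lie in the $Y$-homogeneous component of $L^*$. After projecting onto an irreducible summand, we may assume that they lie in $Y$.

Write $e_{ijk}=e_i\wedge e_j\wedge e_k$. By Frobenius reciprocity the $\chi$-eigenspace of $Y$ has dimension $2$, so $m_{I|J}$ is a linear combination of $e_I$ and $e_J$. Substitute these expressions in~(\ref{P3}) and factor out $e_2$. The four vectors $e_I$ with $2\in I$ become zero, while $e_{456},e_{156},e_{416},e_{451}$ remain linearly independent. Thus the coefficient of $e_{456}$ in $m_{123|456}$ is zero. By symmetry all coefficients are zero.

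{\it Step 4: $L\subseteq N$.} By Proposition~\ref{gamma} and Step 3, a representative of $\delta(P,Q,p,q)$ lies in $N+a_tN$ for each $t\in\{PQ,Pp,Qp\}$. Apply Lemma~\ref{res}.
\end{proof}

{\bf Remark.} It follows that an admissible algebra with primitive axes, with or without an inner product, has dimension at most
$$3\binom n4+\binom n3+\binom n5+5\binom n6+14\binom n8.$$
The first four terms bound $\dim L_2$. For $n=12$ this bounds the admissible covers of $\V_{12}$. It does not decide whether a proper cover exists (compare~\cite[Problem 7.6]{GS}).

\section{The inner products}\label{inner}

\begin{proposition}\label{unique}
Let $(G,\X_b,V)$ and $(G,\X_b,V')$ be weak Majorana representations, with axes $b_t$ and $b'_t$. Then the map $b_t\mapsto b'_t$ extends to an isometric algebra isomorphism $V\to V'$.
\end{proposition}
\begin{proof}
Let $B$ be the subalgebra of $V\times V'$ generated by the axes $a_t=(b_t,b'_t)$. By Propositions~\ref{A7} and~\ref{sh}, for $|S|=7$ the subalgebra $B(S)$ is the graph of an isometric isomorphism. So $B$ is admissible. Let $D$ be the difference of the two forms obtained on $B$ by pulling back the inner products of $V$ and $V'$. It is symmetric, it associates with the product, and it vanishes on each $B(S)$ with $|S|=7$.

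We claim that $D(L_1,L_3)=0$. By Proposition~\ref{sh}, $D(L_1,L_1)=0$. Note that
\begin{equation}\label{D}
D(a_t,a_rx)=D(a_ta_r,x)=0\quad\mbox{for all }x\in B,\mbox{ if $r$ and $t$ are disjoint.}
\end{equation}

Fix $t$. If $x$ is one of the vectors $u_\rho$, $w_\rho$ and $|\supp t\cup\supp\rho|\leq7$, then $D(a_t,x)=0$. This includes all the $u_c$. Every other $w_f$ lies in $L_1+a_rL_1$ for some $r$ disjoint from $t$, so $D(a_t,R)=0$ by~(\ref{D}). The remaining symbols contain at most two points of $\supp t$. By~(\ref{P3}) they are linear combinations of symbols with at most one such point in each triple, and~(\ref{D}) applies to these. Thus $D(L_1,L_2)=0$.

Next consider $\delta(M)$. If two pairs of $M$ are disjoint from $t$, then~(\ref{D}) applies again. Otherwise we can order and orient the pairs as $M=\{ii',jj',p,q\}$ so that $[ip|jq]$ contains at least three points of $\supp t$. Let $x$ represent this symbol and let $r=(ii')(jj')$. Then $a_tx\in L_2$ by Lemma~\ref{van0}, and $D(a_t,a_rx)=D(a_r,a_tx)=0$. This proves the claim.

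The projection of $(v,v')\in B$ on $E_1(a_t)$ is $\big((b_t,v)\,b_t,\ (b'_t,v')\,b'_t\big)$. By the claim, the two coefficients agree when $(v,v')\in L_3$. So~(\ref{prim}) holds, and $B=L_3$ by Proposition~\ref{closed}. The radical of $D$ is therefore an ideal containing all the generators of $B$, that is, $D=0$.

The two projections $B\to V$ and $B\to V'$ are surjective. By positive definiteness, the kernel of each is the radical of the common pulled-back form. Hence they induce the required isomorphism.
\end{proof}

\section{The algebras $\V_n$ and the involutions of type $2^6$}\label{last}

We now need the following information about $\hat\V$. It is~\cite[Propositions 6.5 and 8.2, Theorems 1, 4, and 5]{FIM}.

\begin{proposition}\label{known}
As an $S_{12}$-module, $\hat\V$ has dimension $3960$ and is the direct sum of the modules $S^\lambda$ with $\lambda$ among
$$(12),\ (11,1),\ (10,2),\ (9,3),\ (8,4),\ (8,2^2),\ (6,2^3),\ (7,1^5),\ (4^3),$$
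each occurring once. For $n=8,\ldots,12$, the dimension of $\V_n^\circ$ is $462$, $1008$, $2052$, $3498$, $3498$, respectively. Moreover $\dim\V_8=476$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{structure}]
The algebra $\V_n$ is admissible and its axes are primitive, so $\V_n=L_3$ by Proposition~\ref{closed}, and $\V_n^\circ=L_2$. For an $8$-subset $S$ of $\{1,\ldots,12\}$, let $\Delta_S$ be the orthogonal complement of $\V_{12}(S)^\circ$ in $\V_{12}(S)$. By Propositions~\ref{gamma} and~\ref{known}, $\Delta_S\cong S^{(4,4)}\otimes1$ as a module for the stabiliser $S_8\times S_4$ of $S$. By Proposition~\ref{gamma} again,
$$\V_n=\V_n^\circ+\Delta_n,\quad\mbox{where }\Delta_n=\sum_{S\subseteq\{1,\ldots,n\}}\Delta_S.$$

The space $\V_{12}^\circ$ is spanned by vectors each of which is fixed by the symmetric group on six points. So it does not involve $S^{(4^3)}$, and it is orthogonal to the summand $Z\cong S^{(4^3)}$ of $\hat\V$.

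By Young's rule, $S^{(4,4)}\otimes1$ occurs exactly twice in $\hat\V$, once in $S^{(8,4)}$ and once in $Z$. Since $\dim\V_8^\circ=462$ attains the bound in the remark after Proposition~\ref{closed}, the $210$ axes supported in $S$ are linearly independent. Their span therefore contains the permutation module on the $4$-subsets of $S$, hence a copy of $S^{(4,4)}\otimes1$. This copy is orthogonal to both $Z$ and $\Delta_S$. It follows that $\Delta_S\leq Z$. Thus $\Delta_n\leq Z$ and the sum $\V_n^\circ+\Delta_n$ is direct.

By Young's rule, the $S_n$-module $\Delta_n$ is multiplicity-free, with constituents of the form $S^{(n-4-j,4,j)}$, $0\leq j\leq n-8$. As $\Delta_n\leq Z$, the branching rule forces $n-4-j\leq4$. So $\Delta_n\cong S^{(4,4,n-8)}$, which has dimension $14$, $84$, $252$, $462$, $462$ for $n=8,\ldots,12$. With Proposition~\ref{known} this gives $\dim\V_n$, and also $\V_{11}=\V_{12}=\hat\V$.

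Finally, $S^{(4,4)}$ occurs in the permutation module of $S_8$ on its involutions of type $2^4$~\cite{Thrall}. So, for one such involution $\tau$, we can choose a nonzero $\delta_\tau\in\Delta_{\supp\tau}$ fixed by $C_{S_n}(\tau)$, and set $\delta_{\tau^g}=\delta_\tau^g$. These vectors span the irreducible module $\Delta_n$.
\end{proof}

It remains to show that axes of type $2^6$ add nothing. Let $(A_{12},\X_b\cup\X_s,V)$ be a weak Majorana representation and let $W$ be the subalgebra generated by the $a_t$, $t\in\X_b$. By Proposition~\ref{unique} and Theorem~\ref{structure} we may identify $W$ with $\hat\V$. For $s\in\X_s$, let $\hat a_s\in W$ be the axis of $s$ in the Griess algebra, and set
$$z_s=a_s-\hat a_s.$$
We call the transpositions of $s$ its {\it edges}.

\begin{lemma}\label{edges}
Let $s\in\X_s$ and $t\in\X_b$. Then $(z_s,a_t)=0$. If $\supp t$ contains an edge of $s$, then $a_tz_s$ is a linear combination of the $z_{s'}$, $s'\in\X_s$.
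\end{lemma}
\begin{proof}
Let $12$, $34$, $56$, $78$ be edges of $s$. Up to relabelling there are five possibilities for $t$. In the first four, the same argument applies to the axes $a_s$ and to the axes $\hat a_s$, and we subtract the results.

If $t=(13)(57)$, then $|st|=4$ and the pair $a_t,a_{t^s}$ has type $2B$. So $a_s,a_t$ has type $4A$.

If $t=(13)(56)$, then $|st|=4$ and the pair $a_t,a_{t^s}$ has type $2A$. So $a_s,a_t$ has type $4B$, with $a_{\rho^2}=a_{(13)(24)}$. Hence
\begin{equation}\label{4B}
a_tz_s=\tfrac1{64}(z_s-z_{s^t}).
\end{equation}

If $t=(13)(24)$, the previous case shows that $a_s,a_{st},a_t$ span a $2A$-algebra. So $a_tz_s=\frac18(z_s-z_{st})$.

If $t=(23)(45)$, the type is $6A$. With $a_0=a_s$ and $a_1=a_t$, the axes $a_1,a_{-1},a_3$ belong to bitranspositions, and they determine $u_{\rho^2}\in W$. The pair $a_0,a_3$ is as in the previous case, so $a_{\rho^3}$ is the axis of $(st)^3\in\X_s$. Table~\ref{NS} now gives the claim.

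In these four cases the types are the same for $a_s$ and $\hat a_s$, so $(z_s,a_t)=0$. In the fifth case $t$ is a product of two edges, and $\theta=(z_s,a_t)$ does not depend on the choice of $s$ and $t$. We compute $\kappa(z_s,u_{(123)})$ by~(\ref{uc}) and~(\ref{4B}). With $p=(12)(57)$ and $q=(13)(57)$, every term is zero. With $p=(13)(56)$ and $q=(23)(56)$, the element $q$ is a product of two edges of $s^p$, and we get $\frac\theta{32}+\frac\theta{64}$. So $\theta=0$. Since $\hat a_s,a_t$ has type $2B$, so does $a_s,a_t$, and $a_tz_s=0$.
\end{proof}

\begin{proposition}\label{sat}
We have $a_s=\hat a_s$ for every $s\in\X_s$. In particular $V=W$.
\end{proposition}
\begin{proof}
Let $W_0$ be the subspace of the vectors of $W$ that are orthogonal to every $z_s$. By Lemma~\ref{edges}, $L_1\subseteq W_0$, and
\begin{equation}\label{orth}
(z_s,a_tW_0)=0\quad\mbox{whenever $\supp t$ contains an edge of $s$.}
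\end{equation}
Fix $s$. For a $3$-cycle $c$, we may take $xy$ in~(\ref{uc}) to be an edge. So $R_0\subseteq W_0$.

Now let $\rho$ have type $5$ or $3^2$, and let $x$ be $w_\rho$ or $u_\rho$ accordingly. If $\supp\rho$ contains an edge, then $x\in L_1+a_tL_1$ for some $t$ whose support contains this edge, and~(\ref{orth}) gives $(z_s,x)=0$. Otherwise take two points $i,j$ in the same cycle of $\rho$. The element $(i\,j)(i^s\,j^s)$ of $G$ fixes $z_s$ and acts on $\supp\rho$ as a transposition. So it negates $x$ modulo $R_0$ if $\rho$ has type $5$, and modulo $R$ if $\rho$ has type $3^2$. This proves first $R\subseteq W_0$, and then $L_2\subseteq W_0$.

Finally, the eight points of any $M$ contain an edge of $s$, and this edge is covered by two pairs $P,Q\in M$. As $\delta(M)$ has a representative in $a_{PQ}L_2$, Equation~(\ref{orth}) gives $W=L_3\subseteq W_0$. Thus $z_s$ is orthogonal to $\hat a_s$. Since $a_s=\hat a_s+z_s$ and $\hat a_s$ both have length $1$, we get $z_s=0$.
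\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose $n\leq12$. By the hypothesis and Lemma~\ref{set}, either $\T=\X_b$, or $n=12$ and $\T=\X_b\cup\X_s$. In the first case apply Proposition~\ref{unique} with $V'=\V_n$. In the second apply Proposition~\ref{sat}.

The bound $n\leq12$ is due to~\cite{FIM2}, but it also follows from the above. If $n\geq13$, we may pass to a subalgebra and assume $n=13$ and $\T=\X_b$. By Proposition~\ref{unique} and Theorem~\ref{structure}, $V(S)=V(S')$ whenever $S\subset S'$, $|S|=11$, and $|S'|=12$. Hence $V=V(S)$ for every $11$-set $S$. Let $g$ be the transposition of the two points outside $S$. By Proposition~\ref{unique}, the map $a_t\mapsto a_{t^g}$ extends to an automorphism of $V$. This automorphism is nontrivial and fixes $V(S)$ pointwise, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{all}]
By~\cite[Lemma 3.1 and Proposition 3.4]{FIM}, a Majorana representation of $A_n$, $8\leq n\leq12$, has $\T=\X_b$, or $n=12$ and $\T=\X_b\cup\X_s$. All these cases occur in the Griess algebra, and Theorem~\ref{main} gives uniqueness. The description of the algebra conjectured in~\cite{FIM} is the one in Theorem~\ref{structure}.
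\end{proof}

\end{document}
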